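# Asymptotic orthogonalization by the second derivative test

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a one-page proof of Popa's asymptotic orthogonalization theorem. We choose a unitary that minimizes the failure of orthogonality, apply the second derivative test, and average the resulting inequality. The proof uses neither incremental patching nor local quantization, and it works for arbitrary tracial von Neumann algebras.

## 1. Introduction

Two subalgebras $B,Q$ of a tracial von Neumann algebra $(M,\tau)$ are *orthogonal* if $\tau(bq)=\tau(b)\tau(q)$ for all $b\in B$ and $q\in Q$. Fix a non-principal ultrafilter $\omega$ on $\mathbb N$.

**Theorem A** (Popa [P19, Theorem 1.1]). *Let $M_n$ be finite factors with $\dim M_n\to\infty$. Let $Q_n\subset M_n$ be von Neumann subalgebras and $P_n\subset M_n$ irreducible subfactors. Put*
$$M=\prod\nolimits_\omega M_n,\qquad P=\prod\nolimits_\omega P_n,\qquad Q=\prod\nolimits_\omega Q_n,$$
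*and assume $P\not\prec_M Q$. Then for every separable von Neumann subalgebra $B\subset M$ there is a unitary $u\in P$ such that $uBu^*$ is orthogonal to $Q$.*

### Previous proofs

I know of two proofs. Each establishes an approximate statement for finite sets [P19, Lemma 2.3], from which Theorem A follows by diagonalization.

Popa's proof uses incremental patching. It takes a maximal partial isometry in a further ultrapower and enlarges it by estimating an expansion with sixteen terms. These estimates rely on the independence results of [P95].

The simpler of the two proofs is due to Jeong [Je, §4.3], who treats subtracial completely positive maps in place of $E_Q$. It rests on the local quantization theorem for bimodules of Fernández Quero, Ioana and Tan [FIT, Theorem 3.2], which extends Popa's local quantization principle [P94, Lemma A.1.1]. That theorem supplies a partition of unity $(p_i)$ in $P$ for which $\sum_i p_i\xi p_i$ is small, for finitely many vectors $\xi$ in the direct sum of $L^2(M)$ and an auxiliary bimodule. Jeong then takes $u=\sum_i z_ip_i$ with independent random phases $z_i$ and computes a fourth moment.

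### What is new

We prove Theorem A without building the unitary from pieces. We show that a unitary minimizing
$$\sum_k\|E_Q(us_ku^*)\|_2^2$$
already works, where the $s_k$ are the elements to be made orthogonal to $Q$.

The only averaging tool is the existence of a unique vector of least norm in a closed convex subset of a Hilbert space. This gives a small convex combination of unitary conjugates of a vector. Local quantization is the stronger assertion that the combination can be taken of the special form $\sum_i p_i\xi p_i$, and we do not need it. We also need no independence theorem, maximality argument, or moment computation. The minimizer is chosen coordinate by coordinate, so there is no separate diagonalization.

The argument proves the following statement, which assumes neither factoriality nor irreducibility.

**Theorem B.** *Let $(M_n,\tau_n)$ be tracial von Neumann algebras with von Neumann subalgebras $P_n,Q_n$. Let $M,P,Q$ be the corresponding ultraproducts, and assume $P\not\prec_M Q$. If $s_1,s_2,\ldots\in M$ are orthogonal to $P'\cap M$ in $L^2(M)$, then there is a unitary $u\in P$ with $E_Q(us_ku^*)=0$ for all $k$.*

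Averaging a second variation over many directions is a classical device in geometry [LS]. Cáceres [C, §4.3] recently used the second variation of $\|E_Q(p)\|_2^2$ over projections $p$ to study the relative dimension set of a finite index subfactor. He also adds the inequalities for two rotations, as we do in Step 2. The least norm argument is standard and appears in [P19] as well.

Section 2 fixes notation and recalls three standard facts. Section 3 contains the whole proof. Section 4 gives two further consequences that are not needed for Theorem A.

## 2. Notation and standard facts

Subalgebras are unital, and "separable" refers to $\|\cdot\|_2$. We write $\mathcal U(P)$ for the unitary group of $P$, and $E_Q$ for the trace-preserving conditional expectation onto $Q$. The inner product on $L^2(M)$ is $\langle a,b\rangle=\tau(b^*a)$.

To handle countably many elements at once, put
$$H=\ell^2(\mathbb N,L^2(M)),$$
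with norm again denoted by $\|\cdot\|_2$. Left and right multiplication by $M$, the adjoint, and conditional expectations act on $H$ entry by entry. Thus $E_Q$ is an orthogonal projection on $H$ that commutes with the adjoint. The inner product of two self-adjoint vectors, or of two skew-adjoint vectors, is real.

**(F1) The hypothesis.** We use $P\not\prec_M Q$ in its usual form [P06, Theorem 2.1 and Corollary 2.3]: there is a net $(w_\alpha)$ in $\mathcal U(P)$ with $\|E_Q(aw_\alpha b)\|_2\to0$ for all $a,b\in M$. It follows that
$$\lim_\alpha\|E_Q([w_\alpha v,\xi])\|_2=0\qquad(v\in\mathcal U(P),\ \xi\in H).\tag{1}$$
Indeed, this is immediate for finitely supported $\xi$ with entries in $M$. Such vectors are dense in $H$, and the operators $\xi\mapsto E_Q([w_\alpha v,\xi])$ have norm at most $2$.

**(F2) Averaging.** *In a unitary representation of a group, the closed convex hull of the orbit of a vector $\xi$ contains the projection of $\xi$ onto the invariant vectors.* Indeed, the element of least norm in the hull is unique, hence invariant, and all elements of the hull have the same projection. For $\mathcal U(P)$ acting by conjugation on $L^2(M)$ or on $H$, this projection is $E_{P'\cap M}$.

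**(F3) Ultraproducts.** Expectations onto ultraproducts are computed coordinatewise: $E_Q((a_n)_n)=(E_{Q_n}(a_n))_n$.

Also, if $P_n'\cap M_n=\mathbb C$ for all $n$, then $P'\cap M=\mathbb C$. To see this, let $z\in P'\cap M$ have trace zero, and write $z=(z_n)_n$ with $\tau_n(z_n)=0$. By (F2) there are $v_n\in\mathcal U(P_n)$ with $\operatorname{Re}\langle v_nz_nv_n^*,z_n\rangle<1/n$. For $v=(v_n)_n$ we get $\|z\|_2^2=\operatorname{Re}\langle vzv^*,z\rangle\le0$.

*Remark.* One can instead define $P\not\prec_M Q$ by requiring that no nonzero projection of finite trace in the basic construction $\langle M,e_Q\rangle$ commutes with $P$. Then (F1) follows at once from (F2). Taking spectral projections shows that $L^2(\langle M,e_Q\rangle,\operatorname{Tr})$ has no nonzero vector invariant under conjugation by $\mathcal U(P)$. For a finite set $F\subset M$ and $T=\sum_{a\in F}ae_Qa^*$, the quantity
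$$\langle wTw^*,T\rangle=\sum_{a,b\in F}\|E_Q(a^*wb)\|_2^2$$
therefore has infimum $0$ over $w\in\mathcal U(P)$.

## 3. The proof

**Proof of Theorem B.** Taking real and imaginary parts and rescaling, we may assume that $s_k=s_k^*$ and $\|s_k\|\le2^{-k}$.

**Step 1: minimize.** Write $s_k=(s_{k,n})_n$ with $\|s_{k,n}\|\le2^{-k}$, and put
$$f_n(v)=\sum_k\|E_{Q_n}(vs_{k,n}v^*)\|_2^2\qquad(v\in\mathcal U(P_n)).$$
Choose $u_n\in\mathcal U(P_n)$ with $f_n(u_n)\le\inf f_n+1/n$. Set
$$u=(u_n)_n\in\mathcal U(P),\qquad x=(us_ku^*)_k\in H,\qquad y=E_Q(x).$$
The vectors $x$ and $y$ are self-adjoint. We will show that $y=0$.

Every self-adjoint $h\in P$ is represented by a bounded sequence of self-adjoint elements $h_n\in P_n$, and $f_n(u_n)\le f_n(e^{ih_n}u_n)+1/n$. The series defining $f_n$ converge uniformly, so letting $n\to\omega$ gives
$$\|E_Q(x)\|_2^2\le\|E_Q(e^{ih}xe^{-ih})\|_2^2\qquad(h=h^*\in P).\tag{2}$$

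**Step 2: differentiate twice.** Let $h=h^*\in P$. Since $[h,\cdot\,]$ is a bounded operator on $H$,
$$e^{ith}xe^{-ith}=x+it[h,x]-\tfrac{t^2}{2}[h,[h,x]]+O(t^3).$$
By (2), the function $t\mapsto\|E_Q(e^{ith}xe^{-ith})\|_2^2$ has a minimum at $t=0$. Its coefficient of $t^2$ is therefore nonnegative, which says that
$$\langle[h,[h,x]],y\rangle\le\|E_Q([h,x])\|_2^2.\tag{3}$$

Now let $w\in\mathcal U(P)$, and write $w=a+ib$ with $a,b\in P$ self-adjoint. Since $a^2+b^2=1$,
$$[a,[a,x]]+[b,[b,x]]=2x-2(axa+bxb)=2x-wxw^*-w^*xw.$$
The vectors $E_Q([a,x])$ and $E_Q([b,x])$ are skew-adjoint, so their inner product is real. Hence
$$\|E_Q([a,x])\|_2^2+\|E_Q([b,x])\|_2^2=\|E_Q([w,x])\|_2^2.$$
Add (3) for $h=a$ and $h=b$. Since $\langle x,y\rangle=\|y\|_2^2$ and $\langle w^*xw,y\rangle=\langle wyw^*,x\rangle$, we obtain
$$2\|y\|_2^2\le\langle wxw^*,y\rangle+\langle wyw^*,x\rangle+\|E_Q([w,x])\|_2^2\qquad(w\in\mathcal U(P)).\tag{4}$$

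**Step 3: average.** Since $u$ commutes with $P'\cap M$, we have $E_{P'\cap M}(x)=0$. So if $z=y-E_{P'\cap M}(y)$, the term $\langle wyw^*,x\rangle$ in (4) equals $\langle wzw^*,x\rangle$.

Let $\varepsilon>0$. Apply (F2) to $(x,z)\in H\oplus H$. It gives $v_1,\dots,v_m\in\mathcal U(P)$ and weights $c_j\ge0$ with sum $1$ such that
$$\Big\|\sum_jc_jv_jxv_j^*\Big\|_2\le\varepsilon,\qquad\Big\|\sum_jc_jv_jzv_j^*\Big\|_2\le\varepsilon.$$
Put $w=w_\alpha v_j$ in (4), multiply by $c_j$, and sum over $j$. Conjugation by $w_\alpha$ is isometric, so the Cauchy–Schwarz inequality gives
$$2\|y\|_2^2\le\varepsilon\|y\|_2+\varepsilon\|x\|_2+\sum_{j=1}^mc_j\|E_Q([w_\alpha v_j,x])\|_2^2.$$
By (1), the last sum tends to $0$ along the net. Since $\varepsilon$ is arbitrary, $y=0$. That is, $E_Q(us_ku^*)=0$ for all $k$. ∎

**Proof of Theorem A.** By (F3), $P'\cap M=\mathbb C$. Apply Theorem B to a $\|\cdot\|_2$-dense sequence in $\{b\in B:\tau(b)=0\}$. By continuity, $E_Q(ubu^*)=\tau(b)1$ for all $b\in B$. Hence $\tau(ubu^*q)=\tau(b)\tau(q)$ for all $q\in Q$. ∎

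## 4. Two complements

First, we recover the approximate statement [P19, Lemma 2.3], now for arbitrary tracial inclusions.

**Corollary C.** *Let $P,Q$ be von Neumann subalgebras of a tracial von Neumann algebra $M$, with $P\not\prec_M Q$. If a finite set $F\subset M$ is orthogonal to $P'\cap M$ in $L^2(M)$, then*
$$\inf_{u\in\mathcal U(P)}\sum_{s\in F}\|E_Q(usu^*)\|_2^2=0.$$

*Proof.* Choosing the unitaries in (F1) coordinatewise shows that $P^\omega\not\prec_{M^\omega}Q^\omega$. By (F2), $0$ lies in the closed convex hull of the $\mathcal U(P)$-conjugates of each $s\in F$. Hence $F$ is orthogonal to $(P^\omega)'\cap M^\omega$. Theorem B gives $u_n\in\mathcal U(P)$ with $\lim_{n\to\omega}\|E_Q(u_nsu_n^*)\|_2=0$ for all $s\in F$. ∎

Second, Steps 1 and 2 did not use the hypothesis $P\not\prec_M Q$. For irreducible subfactors of finite index, inequality (4) gives an optimal estimate.

**Proposition D.** *Let $Q\subset M$ be an irreducible inclusion of $\mathrm{II}_1$ factors of index $d<\infty$. If $s_1,\dots,s_r\in M$ have trace zero, then*
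$$\inf_{u\in\mathcal U(M)}\sum_k\|E_Q(us_ku^*)\|_2^2\le\frac1d\sum_k\|s_k\|_2^2.$$
*For every such inclusion, the constant $1/d$ is optimal.*

*Proof.* Splitting each $s_k$ into its real and imaginary parts changes neither side, so assume $s_k=s_k^*$. The inclusion $Q^\omega\subset M^\omega$ is irreducible by (F3) and has index $d$ by [PP]. Steps 1 and 2 give $x=(us_ku^*)_k$ and $y=E_{Q^\omega}(x)$ satisfying (4) for all $w\in\mathcal U(M^\omega)$. It suffices to prove $\|y\|_2^2\le\|x\|_2^2/d$.

Let $e=e_{Q^\omega}$. The basic construction $\langle M^\omega,e\rangle$ is a $\mathrm{II}_1$ factor in which $M^\omega$ is irreducible. Its canonical trace satisfies $\operatorname{Tr}(1)=d$ and $\operatorname{Tr}(aeb)=\tau(ab)$ for $a,b\in M^\omega$ [Jo]. So the projection of an element $T$ onto the $\mathcal U(M^\omega)$-invariant vectors is $d^{-1}\operatorname{Tr}(T)1$. For each entry $x_k$ of $x$,
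$$\|E_{Q^\omega}([w,x_k])\|_2^2=\operatorname{Tr}\big(w(x_kex_k)w^*e\big)+\operatorname{Tr}\big(wew^*x_kex_k\big)-2\operatorname{Re}\operatorname{Tr}\big(w(x_ke)w^*x_ke\big).$$

Average (4) by applying (F2) simultaneously to $x$, $y$, $e$, and all the elements $x_kex_k$ and $x_ke$. The two inner products in (4) average to $0$, because the entries of $x$ and $y$ have trace zero. The three terms displayed above average to $\|x_k\|_2^2/d$, $\|x_k\|_2^2/d$ and $0$. Hence $2\|y\|_2^2\le2\|x\|_2^2/d$.

For optimality, let $p\in M$ be a projection of trace $t>0$. The Pimsner–Popa inequality $E_Q(p)\ge p/d$ [PP] gives
$$\|E_Q(p-t)\|_2^2=\tau(pE_Q(p))-t^2\ge t/d-t^2.$$
The same bound holds for every unitary conjugate of $p$, while $\|p-t\|_2^2=t-t^2$. The ratio $(t/d-t^2)/(t-t^2)$ tends to $1/d$ as $t\to0$. ∎
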